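# The second eigenvalue of the $p$-Laplacian without the mountain pass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fusco, Mukherjee and Zhang proved that the second Dirichlet eigenvalue of the $p$-Laplacian on a $p$-quasi open set of finite measure is a mountain pass value, attained by a path. We give a short proof based on one minimization problem, the connectedness of $[0,1]$, and Picone's identity. It uses no minimax theorem, Palais–Smale condition, gradient flow, fine topology, strong minimum principle or regularity theory. Their existence theorem for optimal shapes follows without $\gamma$-convergence.

## 1. Introduction

Let $1<p<\infty$ and let $A\subset\mathbb R^n$ be a $p$-quasi open set of finite measure. Let $X=W^{1,p}_0(A)$ be the space of functions in $W^{1,p}(\mathbb R^n)$ whose quasi continuous representative vanishes quasi everywhere (q.e.) outside $A$. We assume $X\neq\{0\}$. Write $\|\cdot\|$ for the $L^p$ norm, and set

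$$
E(u)=\int|\nabla u|^p,\qquad Q_\lambda(u)=E(u)-\lambda\|u\|^p,\qquad M=\{u\in X:\|u\|=1\}.
$$

A nonzero $u\in X$ is an *eigenfunction* with *eigenvalue* $\lambda$ if $Q_\lambda'(u)=0$, that is, if

$$
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\lambda\int|u|^{p-2}u\,\varphi\qquad\text{for all }\varphi\in X.
$$

The least eigenvalue $\lambda_1$ is *simple* if all its eigenfunctions are proportional. As in [FMZ], define

$$
\lambda_2=\begin{cases}\text{the least eigenvalue greater than }\lambda_1&\text{if }\lambda_1\text{ is simple},\\ \lambda_1&\text{otherwise.}\end{cases}
$$

**Theorem 1** ([FMZ, Theorem 1.1]). *The number $\lambda_2$ is well defined. Let $u_1\in M$ be any first eigenfunction, and let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to M$ from $u_1$ to $-u_1$. Then*

$$
\lambda_2=\min_{\gamma\in\Gamma}\ \max_{t\in[0,1]}E(\gamma(t)).
$$

Our optimal path is continuous in the $W^{1,p}$ norm. Our lower bound $\sup_tE(\gamma(t))\ge\lambda_2$ needs only continuity in $L^p$. So the proof covers either choice of topology on $M$.

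### Previous results

With an infimum in place of the minimum, the formula is due to Cuesta, de Figueiredo and Gossez [CFG] for bounded domains. Brasco and Franzina [BF1] extended it to open sets of finite measure.

The proof for quasi open sets in [FMZ] has three main parts:

1. Minimizing movements for a doubly nonlinear evolution equation produce the path.
2. The mountain pass theorem on a $C^1$ manifold, with the Palais–Smale condition, shows that the minimax value is an eigenvalue.
3. Fine potential theory handles eigenfunctions of constant sign. This includes a strong minimum principle and theorems of Kilpeläinen–Malý, Latvala and Björn–Björn.

The shortest earlier method I know is that of Brasco–Franzina [BF2] and Brasco–Parini [BP], developed for Stekloff and fractional problems on open sets. It builds paths from the convexity of the energy along $((1-t)u^p+tv^p)^{1/p}$. This "hidden convexity" can replace part 1, but the method still uses a minimax theorem and a strong minimum principle.

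Later work treats higher variational eigenvalues, for capacitary measures [DM] and for general open sets [BBP]. It also rests on minimax theory.

### What is new

The contribution is the proof, which removes all three parts. It starts from the problem

$$
\mu=\inf\big\{\max\{E(f),E(g)\}:\ f,g\in M,\ \ f,g\ge0,\ \ fg=0\text{ a.e.}\big\}.\tag{1}
$$

| Task | Earlier tool | Tool used here |
|---|---|---|
| Build an optimal path | Minimizing movements or hidden convexity | Segments and pointwise maxima |
| Show that the level is an eigenvalue | Minimax theorem and Palais–Smale condition | Translating one segment by one test function |
| Handle eigenfunctions of constant sign | Strong minimum principle and (fine) connected components | The truncation $\min\{u,kv\}$ in Picone's identity |

The isolation of a simple $\lambda_1$ comes out of the argument and needs no separate proof.

On domains, the equality $\lambda_2=\mu$ is known, as is the fact that an optimal pair yields an eigenfunction. See [CTV] for $p=2$, and [DGP] and [B, Lemma 1.1] for general $p$. None of these results is used here. Perturbing a sign-changing minimizer by a single test function is in the spirit of the Nehari method of Liu, Wang and Wang [LWW]. Picone's identity for the $p$-Laplacian is due to Allegretto and Huang [AH], and we prove the form we need.

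## 2. Background

Write $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $u^\pm=(\pm u)\vee0$. We use the following textbook facts about Sobolev functions [EG, HKM].

**(S1)** The operations $\vee$ and $\wedge$ are continuous on $W^{1,p}(\mathbb R^n)$, and $\nabla u=\nabla v$ a.e. on $\{u=v\}$. The functionals $Q_\lambda$ are $C^1$ on $W^{1,p}(\mathbb R^n)$ and lower semicontinuous with respect to $L^p$ convergence.

**(S2)** $X$ is a closed subspace of $W^{1,p}(\mathbb R^n)$. If $w\in W^{1,p}(\mathbb R^n)$ and $|w|\le|v|$ a.e. for some $v\in X$, then $w\in X$. In particular, $X$ is closed under $\vee$ and $\wedge$.

**(S3)** The embedding $X\subset L^p$ is compact.

Fact (S2) holds because norm convergence gives q.e. convergence along a subsequence, and because an a.e. inequality between quasi continuous functions holds q.e. Fact (S3) follows from Rellich's theorem on the balls $B_r$ and the Hölder–Sobolev bound

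$$
\|u\|_{L^p(A\setminus B_r)}\le C|A\setminus B_r|^{1/p-1/q}\|u\|_{W^{1,p}},
$$

which holds for some $q>p$.

By (S3), $E$ attains its minimum on $M$, and every minimizer is an eigenfunction. Testing the equation of any eigenfunction $u$ with $u^+$ and $u^-$ gives

$$
Q_\lambda(u^+)=Q_\lambda(u^-)=0.\tag{2}
$$

Hence $\lambda_1=\min_ME$. In particular, eigenvalues are nonnegative and $Q_{\lambda_1}\ge0$ on $X$.

## 3. Proof of Theorem 1

Problem (1) has admissible pairs: multiply $|u_1|$ by two suitable cutoff functions with disjoint supports, and normalize. By (S3), a minimizing sequence of pairs has a subsequence converging weakly in $X$, strongly in $L^p$ and almost everywhere. Its limit is admissible and optimal.

Fix an optimal pair $(f,g)$, and write $Q=Q_\mu$. Clearly $\mu\ge\lambda_1$. Since $fg=0$, the segment

$$
z_t=(1-t)f-tg,\qquad 0\le t\le1,
$$

satisfies

$$
z_t\ne0,\qquad Q(z_t)=(1-t)^pQ(f)+t^pQ(g)\le0.\tag{3}
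$$

Moreover,

$$
\text{no }w\in X\text{ has both }Q(w^+)<0\text{ and }Q(w^-)<0,\tag{4}
$$

since otherwise the normalizations of $w^+$ and $w^-$ would give a value below $\mu$ in (1).

**Lemma 1.** *Let $(w_t)_{0\le t\le1}$ be an $L^p$-continuous path in $X$ with $Q(w_t)\le-2\eta<0$ for all $t$. Then either $Q(w_t^+)\le-\eta$ for all $t$, or $Q(w_t^-)\le-\eta$ for all $t$.*

*Proof.* The two sets $\{t:Q(w_t^\pm)\le-\eta\}$ are closed, by lower semicontinuity. They cover $[0,1]$, because $Q(w)=Q(w^+)+Q(w^-)$. They are disjoint by (4). So one of them is all of $[0,1]$. ∎

### The minimax value is $\mu$

**Lemma 2.** *Every $L^p$-continuous path in $M$ from $u_1$ to $-u_1$ has $\sup E\ge\mu$. Some $W^{1,p}$-continuous such path has $E\le\mu$ throughout.*

*Proof.* If $\sup E<\mu$ along a path, Lemma 1 applies to it. Since $(-u_1)^\pm=u_1^\mp$, either alternative gives both $Q(u_1^+)<0$ and $Q(u_1^-)<0$. This contradicts (4).

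For the second claim it suffices to join $u_1$ to $-u_1$ inside the symmetric cone

$$
C=\{w\in X\setminus\{0\}:Q(w)\le0\},
$$

and then divide by the $L^p$ norm. Exchanging $u_1$ and $-u_1$ if necessary, assume that $e:=u_1^+\neq0$. Put $P=Q_{\lambda_1}$. Then $P\ge0$ on $X$, and $P(e)=0$ by (2). By (S1),

$$
P(a\vee b)+P(a\wedge b)=P(a)+P(b)\qquad\text{for all }a,b\in X.
$$

Let $h$ be $f$ or $g$, and consider the continuous path

$$
m_t=\big((1-t)e\big)\vee(th),\qquad0\le t\le1,
$$

from $e$ to $h$. It avoids $0$. The identity above, together with $0\le th\le m_t$, gives

$$
P(m_t)\le P(th)\le(\mu-\lambda_1)\|th\|^p\le(\mu-\lambda_1)\|m_t\|^p.
$$

Thus $m_t\in C$. The segment from $u_1$ to $e$ lies in $C$ by (2), and the segment from $f$ to $-g$ lies in $C$ by (3). These paths and their negatives give the required path

$$
u_1\to e\to f\to-g\to-e\to-u_1.\qquad∎
$$

### The number $\mu$ is an eigenvalue

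**Lemma 3.** *For some $t\in[0,1]$, the function $z_t$ is an eigenfunction with eigenvalue $\mu$.*

*Proof.* Put $F=Q'(f)$ and $G=Q'(g)$. At almost every point, either $(f,\nabla f)$ or $(g,\nabla g)$ vanishes. Therefore

$$
Q'(z_t)=(1-t)^{p-1}F-t^{p-1}G.
$$

Suppose this functional is nonzero for every $t\in[0,1]$. Then $F$ and $G$ are nonzero, and $G$ is not a positive multiple of $F$. So either they are linearly independent, or $G$ is a negative multiple of $F$. In both cases there is $\varphi\in X$ with

$$
F\varphi<0<G\varphi .
$$

The continuous function $(t,s)\mapsto Q'(z_t+s\varphi)\varphi$ is then negative on $[0,1]\times\{0\}$. Hence it is at most $-2\delta$ on $[0,1]\times[0,\varepsilon_0]$, for some $\delta,\varepsilon_0>0$.

Fix $0<\varepsilon\le\varepsilon_0$ and let $w_t=z_t+\varepsilon\varphi$. Integrating in $s$ and using (3), we get

$$
Q(w_t)\le-2\delta\varepsilon\qquad\text{for all }t\in[0,1].
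$$

By Lemma 1, one of $Q(w_1^+)$ and $Q(w_0^-)$ is at most $-\delta\varepsilon$. But $w_1^+=(-g+\varepsilon\varphi)^+$ and $w_0^-=(f+\varepsilon\varphi)^-$ are both bounded by $\varepsilon|\varphi|$, and $Q(w)\ge-\mu\|w\|^p$ for every $w$. It follows that

$$
\delta\varepsilon\le\mu\,\varepsilon^p\|\varphi\|^p .
$$

Since $p>1$, this is false for small $\varepsilon$. ∎

### There is at most one eigenfunction below $\mu$, up to scaling

**Lemma 4.** *If $u$ and $v$ are linearly independent eigenfunctions with eigenvalues $\alpha\le\beta$, then $\mu\le\beta$.*

*Proof.* If $u$ or $v$ changes sign, use its normalized positive and negative parts in (1) and apply (2).

Otherwise we may assume $u,v\ge0$ and $\|u\|=\|v\|=1$. Since $u\ne v$, the difference $u-v$ changes sign. By (1), it suffices to prove

$$
Q_\alpha\big((u-v)^+\big)=0=Q_\beta\big((v-u)^+\big).\tag{5}
$$

*Step 1: Picone's identity.* By strict convexity,

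$$
D(\xi,\zeta):=|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)\ge0,
$$

with equality exactly when $\xi=\zeta$. We claim that if $w\in X$ and $0\le w\le kv$ for a constant $k$, then

$$
Q_\beta(w)=\int_{\{v>0\}}D\Big(\nabla w,\frac wv\nabla v\Big).\tag{6}
$$

For $\varepsilon>0$, put $\rho=w/(v+\varepsilon)\in[0,k]$ and $\varphi=w^p/(v+\varepsilon)^{p-1}$. The chain rule on almost every coordinate line gives

$$
\nabla\varphi=p\rho^{p-1}\nabla w-(p-1)\rho^p\nabla v\in L^p.
$$

Also $0\le\varphi\le k^{p-1}w$, so $\varphi\in X$ by (S2). Testing the equation of $v$ with $\varphi$ gives

$$
\int\Big(|\nabla w|^p-D(\nabla w,\rho\nabla v)\Big)=\beta\int\Big(\frac v{v+\varepsilon}\Big)^{p-1}w^p.
$$

All terms vanish a.e. on $\{v=0\}$. Letting $\varepsilon\to0$ proves (6), by dominated convergence.

*Step 2: truncation.* Let $w_k=u\wedge kv$ and $T_k=\{0<kv<u\}$. The sets $T_k$ decrease to a null set as $k\to\infty$, and

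$$
\nabla w_k=\mathbf 1_{\{v>0\}}\nabla u+\mathbf 1_{T_k}(k\nabla v-\nabla u).
$$

Testing the equation of $kv$ with the nonnegative function $(u-kv)^+$ gives

$$
\int_{T_k}|k\nabla v|^{p-2}k\nabla v\cdot(\nabla u-k\nabla v)\ge0.
$$

Since $D(\nabla u,k\nabla v)\ge0$, this implies

$$
\int_{T_k}|k\nabla v|^p\le\int_{T_k}|\nabla u|^p\longrightarrow0.
$$

Hence $w_k$ converges in $X$ to $\bar u=u\mathbf 1_{\{v>0\}}$, and $\nabla\bar u=\mathbf 1_{\{v>0\}}\nabla u$. Testing the equation of $u$ with $\bar u$ gives $Q_\alpha(\bar u)=0$.

*Step 3: proof of (5).* We have $w_k=u$ on $\{v>0\}\setminus T_k$. So (6) and monotone convergence yield

$$
\int_{\{v>0\}}D\Big(\nabla u,\frac uv\nabla v\Big)\le\lim_{k\to\infty}Q_\beta(w_k)=Q_\beta(\bar u)\le Q_\alpha(\bar u)=0.
$$

Thus $v\nabla u=u\nabla v$ a.e. on $\{v>0\}$. The same holds a.e. on $\{v=0\}$, where both sides vanish.

Consequently $w=(v-u)^+$ satisfies $0\le w\le v$ and $v\nabla w=w\nabla v$. By (6), $Q_\beta(w)=0$. Identity (6) also holds with $(u,\alpha)$ in place of $(v,\beta)$, and gives $Q_\alpha((u-v)^+)=0$ in the same way. This proves (5). ∎

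### Conclusion

If $\lambda_1$ is not simple, Lemma 4 with $\alpha=\beta=\lambda_1$ gives $\mu\le\lambda_1$. Hence $\mu=\lambda_1=\lambda_2$.

If $\lambda_1$ is simple, then $\mu>\lambda_1$, since otherwise $f$ and $g$ would be independent first eigenfunctions. By Lemma 3, $\mu$ is an eigenvalue. An eigenfunction with eigenvalue $\beta>\lambda_1$ is independent of $u_1$, so $\beta\ge\mu$ by Lemma 4. Hence the least eigenvalue above $\lambda_1$ exists and equals $\mu$.

In both cases

$$
\lambda_2=\mu,\tag{7}
$$

and Lemma 2 completes the proof of Theorem 1. ∎

## 4. Optimal shapes

In [FMZ], Theorem 1 is combined with $\gamma$-convergence to prove the next result for bounded $\Omega$. Degiovanni and Mazzoleni [DM] extended it to $\Omega$ of finite measure and to higher variational eigenvalues. For the first two eigenvalues it follows directly from (7).

We use the standard fact that the quasi open sets are exactly the sets $\{w>0\}$ with $w\in W^{1,p}(\mathbb R^n)$ quasi continuous [KM]. In particular, $W^{1,p}_0(A)\ne\{0\}$ whenever $A$ is quasi open and $|A|>0$.

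**Theorem 2** ([FMZ, Theorem 1.2], [DM]). *Let $\Omega\subset\mathbb R^n$ be open with finite measure, and let $0<c\le|\Omega|$. Let $\Phi:\mathbb R^2\to\mathbb R$ be lower semicontinuous and nondecreasing in each variable. Then $\Phi(\lambda_1(A),\lambda_2(A))$ attains its minimum among $p$-quasi open sets $A\subset\Omega$ with $|A|=c$.*

*Proof.* Take a minimizing sequence $A_j$ such that $\lambda_i(A_j)\to\ell_i\in[0,\infty]$ for $i=1,2$. Let $u_j\ge0$ be a normalized first eigenfunction of $A_j$, and let $(f_j,g_j)$ be an optimal pair in (1) for $A_j$.

If $\ell_1<\infty$, pass to a subsequence along which $u_j\to u$ weakly in $W^{1,p}_0(\Omega)$, strongly in $L^p$ and a.e. Otherwise put $u=0$. Likewise, let $f,g$ be limits of $f_j,g_j$ if $\ell_2<\infty$, and put $f=g=0$ otherwise.

The set $U=\Omega\cap\{u+f+g>0\}$ is quasi open, and $\mathbf 1_U\le\liminf_j\mathbf 1_{A_j}$ a.e. By Fatou's lemma, $|U|\le c$. Choose $r\in[0,\infty]$ so that the quasi open set $A=U\cup(\Omega\cap B_r)$ has measure $c$. Then $u,f,g\in W^{1,p}_0(A)$.

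If $\ell_1<\infty$, then $\|u\|=1$, so $\lambda_1(A)\le E(u)\le\ell_1$. If $\ell_2<\infty$, then $(f,g)$ is admissible in (1) for $A$, so (7) gives $\lambda_2(A)\le\ell_2$. Thus $\lambda_i(A)\le\ell_i$ in all cases.

It follows that $a_{ij}:=\min\{\lambda_i(A),\lambda_i(A_j)\}$ tends to $\lambda_i(A)$ as $j\to\infty$. Therefore

$$
\Phi(\lambda_1(A),\lambda_2(A))\le\liminf_j\Phi(a_{1j},a_{2j})\le\lim_j\Phi(\lambda_1(A_j),\lambda_2(A_j)),
$$

and $A$ is a minimizer. ∎

## References

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998).

[B] V. Bobkov, *On the nodal set conjecture for the $p$-Laplacian in circularly symmetric domains*, arXiv:2602.01210.

[BBP] L. Brasco, L. Briani, F. Prinari, *Low eigenvalues of the $p$-Laplacian in general open sets*, arXiv:2602.21118.

[BF1] L. Brasco, G. Franzina, *On the Hong–Krahn–Szego inequality for the $p$-Laplace operator*, Manuscripta Math. 141 (2013).

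[BF2] L. Brasco, G. Franzina, *An anisotropic eigenvalue problem of Stekloff type and weighted Wulff inequalities*, NoDEA 20 (2013).

[BP] L. Brasco, E. Parini, *The second eigenvalue of the fractional $p$-Laplacian*, Adv. Calc. Var. 9 (2016); arXiv:1409.6284.

[CFG] M. Cuesta, D. de Figueiredo, J.-P. Gossez, *The beginning of the Fučík spectrum for the $p$-Laplacian*, J. Differential Equations 159 (1999).

[CTV] M. Conti, S. Terracini, G. Verzini, *On a class of optimal partition problems related to the Fučík spectrum and to the monotonicity formulae*, Calc. Var. Partial Differential Equations 22 (2005).

[DGP] F. Della Pietra, N. Gavitone, G. Piscitelli, *On the second Dirichlet eigenvalue of some nonlinear anisotropic elliptic operators*, Bull. Sci. Math. 155 (2019).

[DM] M. Degiovanni, D. Mazzoleni, *Optimization results for the higher eigenvalues of the $p$-Laplacian associated with sign-changing capacitary measures*, J. London Math. Soc. 104 (2021); arXiv:1905.09563.

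[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FMZ] N. Fusco, S. Mukherjee, Y. R.-Y. Zhang, *A variational characterisation of the second eigenvalue of the $p$-Laplacian on quasi open sets*, Proc. London Math. Soc. 119 (2019), 579–612; arXiv:1806.07303.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[KM] T. Kilpeläinen, J. Malý, *Supersolutions to degenerate elliptic equations on quasi open sets*, Comm. Partial Differential Equations 17 (1992).

[LWW] J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang, *Solutions for quasilinear Schrödinger equations via the Nehari method*, Comm. Partial Differential Equations 29 (2004).
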